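\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Pros}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\centerline{\Large\bf Global regularity for the anisotropic surface}
\smallskip
\centerline{\Large\bf quasi-geostrophic equation in the whole subcritical range}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:}~~%
We study the surface quasi-geostrophic equation on the plane with dissipation $\mu\Lambda_{x_1}^{2\alpha}+\nu\Lambda_{x_2}^{2\beta}$, where $\mu,\nu>0$ and $\alpha,\beta\in(0,1)$. We prove that solutions with arbitrarily large $H^s$ data, $s\ge2$, are global and uniformly bounded in $H^s$ whenever $\max\{\alpha,\beta\}>\frac12$, and also in the critical case $\alpha=\beta=\frac12$. In the subcritical range the weaker dissipation may even be of logarithmic order. The proof uses an energy whose weight is a multiscale average of $\theta^2$. The critical case rests on an $L^p$ Poincar\'e inequality whose constant improves as $p\to\infty$.

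\vskip .1in
{\bf AMS Subject Classification 2020:}\quad 35B45; 35B65; 35Q35; 35Q86; 35R11.

\section{Introduction}

The subject of this paper is the Cauchy problem for the surface quasi-geostrophic (SQG) equation with different fractional dissipations in the two coordinate directions,
\begin{equation}\label{SQG}
\left\{\aligned
&\partial_t\theta+u\cdot\nabla\theta+\mu\Lambda_{x_1}^{2\alpha}\theta+\nu\Lambda_{x_2}^{2\beta}\theta=0,\qquad x\in\R^2,\ t>0,\\
&u=\mathcal R^\perp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta),\qquad \theta(x,0)=\theta_0(x).
\endaligned\right.
\end{equation}
Here $\theta$ is real valued, $\alpha,\beta\in(0,1)$, the $\mathcal R_i$ are the Riesz transforms, and $\Lambda_{x_i}^{\gamma}$ is the Fourier multiplier with symbol $|\xi_i|^\gamma$.

The SQG equation models the surface temperature of a rapidly rotating stratified fluid. Its mathematical study goes back to Constantin, Majda and Tabak \cite{CMT}. With the isotropic dissipation $\Lambda^{2\alpha}=(-\Delta)^\alpha$, global regularity is classical in the subcritical case $\alpha>\frac12$ \cite{Re,CW}. In the critical case $\alpha=\frac12$ it was proved by Kiselev, Nazarov and Volberg \cite{KNV} and by Caffarelli and Vasseur \cite{CaV}, and other proofs were given in \cite{KN,CV,CTV}.

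Less is known about \eqref{SQG}. Wu, Xu and Ye \cite{WXY} treated the case in which one dissipative term is a full second derivative and the other is absent. For $\mu,\nu>0$, Ye \cite{Ye1} proved global regularity for $H^s$ data, $s\geq2$, provided that
\begin{equation}\label{Yerange}
\beta>\frac1{2\alpha+1}\quad\text{if }0<\alpha\le\frac12,\qquad\qquad
\beta>\frac{1-\alpha}{2\alpha}\quad\text{if }\frac12<\alpha<1 .
\end{equation}
A second proof, with decay rates, appears in \cite{Ye2}. Amara and Benameur \cite{AB} and Amara \cite{A1,A2} obtained uniform bounds and allowed rougher data for exponents satisfying \eqref{Yerange}. To our knowledge, \eqref{Yerange} is the largest range known for large data. The point $\alpha=\beta=\frac12$ is not covered by the isotropic theory, because $\Lambda_{x_1}+\Lambda_{x_2}$ has a singular jump measure. In \cite{Ye2} this case is solved for data small in $L^\infty$ and is left open for large data.

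Under \eqref{Yerange}, one exponent must approach $1$ as the other approaches $0$. However, if $u=\nabla^\perp\psi$, each term of $u\cdot\nabla\theta=\partial_1\psi\,\partial_2\theta-\partial_2\psi\,\partial_1\theta$ contains exactly one derivative in each direction. This suggests that the subcritical range should be $\max\{\alpha,\beta\}>\frac12$, with no coupling between the exponents. Our main result covers this whole range, together with the critical point.

\begin{thm}\label{Th1}
Let $\mu,\nu>0$, and let $\alpha,\beta\in(0,1)$ satisfy
\begin{equation}\label{range}
\max\{\alpha,\beta\}>\frac12\qquad\text{or}\qquad\alpha=\beta=\frac12 .
\end{equation}
For every $\theta_0\in H^s(\R^2)$, $s\geq2$, the problem \eqref{SQG} has a unique global solution with
$$\theta\in C([0,T];H^s),\qquad \Lambda_{x_1}^\alpha\theta,\ \Lambda_{x_2}^\beta\theta\in L^2(0,T;H^s)\qquad\text{for all }T>0 .$$
Moreover, $\sup_{t\ge0}\|\theta(t)\|_{H^s}<\infty$.
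\end{thm}

The subcritical part follows from a stronger statement, which comes within a power of a logarithm of the lines $\alpha=0$ and $\beta=\frac12$. Let $K_1,K_2\ge0$ be even functions on $\R$ with $\int\min\{1,h^2\}K_i(h)\,dh<\infty$, and put
$$\cL f(x)=\sum_{i=1}^2{\rm p.v.}\int_\R\big(f(x)-f(x+he_i)\big)K_i(h)\,dh .$$
The symbol of $\cL$ is $m(\xi)=m_1(\xi_1)+m_2(\xi_2)$, where $m_i(r)=\int(1-\cos hr)K_i(h)\,dh$. The dissipation in \eqref{SQG} corresponds to $K_1=\mu c_\alpha|h|^{-1-2\alpha}$ and $K_2=\nu c_\beta|h|^{-1-2\beta}$. Consider
\begin{equation}\label{gen}
\partial_t\theta+u\cdot\nabla\theta+\cL\theta=0,\qquad u=\mathcal R^\perp\theta,\qquad\theta(x,0)=\theta_0(x),
\end{equation}
in the class $X_T^s=\{\theta\in C([0,T];H^s):\ \cL^{1/2}\theta\in L^2(0,T;H^s)\}$.

\begin{thm}\label{Th2}
Assume one of the following conditions.
\begin{itemize}
\item[(i)] For some $\beta\in(\frac12,1)$, with $\kappa=\frac{2\beta+1}{2\beta-1}$,
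$$\liminf_{h\to0}|h|^{1+2\beta}K_2(h)>0,\qquad\lim_{r\to\infty}\frac{m_1(r)}{(\ln r)^{\kappa}}=\infty .$$
\item[(ii)] For some $\alpha\in(0,\frac12]$,
$$\lim_{h\to0}\frac{h^2K_2(h)}{(\ln|h|)^2}=\infty,\qquad\liminf_{r\to\infty}\frac{m_1(r)}{r^{2\alpha}}>0 .$$
\end{itemize}
Then for every $\theta_0\in H^s(\R^2)$, $s>2$, the problem \eqref{gen} has a unique solution belonging to $X_T^s$ for all $T>0$, and
$$\sup_{t\ge0}\|\theta(t)\|_{H^s}\le C(1+\|\theta_0\|_{H^s}).$$
The constant depends only on $s$, $\cL$ and an upper bound for $\|\theta_0\|_{L^2}+\|\theta_0\|_{L^\infty}$.
\end{thm}

For example, (i) allows a horizontal dissipation of order $(\ln|\xi_1|)^{\kappa+\epsilon}$, and (ii) allows a vertical dissipation of order $|\xi_2|(\ln|\xi_2|)^{2+\epsilon}$. With no horizontal dissipation at all, the same estimate excludes every blow-up at a power rate.

\begin{thm}\label{Th3}
Let $\mu=0$, $\nu>0$, $\beta\in(\frac12,1)$ and $\theta_0\in H^s(\R^2)$, $s>2$. If the maximal existence time $T^*$ of the solution of \eqref{SQG} is finite, then there is $c>0$ such that
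$$\ln\big(e+\|\theta(t)\|_{H^s}\big)\ge c\,(T^*-t)^{-(\beta-\frac12)},\qquad0\le t<T^* .$$
\end{thm}

\begin{rem}
We do not prove global regularity on the critical segments $\min\{\alpha,\beta\}<\max\{\alpha,\beta\}=\frac12$, nor when $\mu=0$. In both cases our estimate misses by a power of a logarithm. We make no claim in the supercritical range $\max\{\alpha,\beta\}<\frac12$.
\end{rem}

Let us explain the method. The hardest term in an energy estimate has the form $\int\partial_2u_2\,f^2dx$, where $f$ is a high-frequency part of $\theta$. Sharing the vertical derivative among the factors produces $f^2$ multiplied by squared vertical increments of $u$. In \cite{Ye1} the corresponding products are estimated by interpolation. This spends horizontal dissipation and leads to \eqref{Yerange}. We control them with a weight instead.

The function $\theta^2$ satisfies a transport-diffusion equation with a sink $\Gamma(\theta)$, which is an integral of squared increments of $\theta$. A weight containing $\theta^2$ therefore yields the favorable term $\int\Gamma(\theta)f^2dx$. Since $u$ is nonlocal, we use the weight $\Phi*\theta^2$, where $\Phi$ is an average of Poisson kernels over $J\approx\ln\|\theta\|_{H^s}$ dyadic scales. The averaging creates a commutator with the flow. By incompressibility this commutator contains only a vertical derivative, so it can be absorbed in the same way as the original term. What remains is a growth rate polynomial in $J$, and the horizontal dissipation is needed only to overcome that rate.

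Several ingredients have a history. The identity for $\theta^2$ is that of C\'ordoba and C\'ordoba \cite{CC}, and its nonnegative remainder is central in \cite{CV}. Combining $\theta^2$ with derivatives of $\theta$ is in the spirit of Bernstein's method; see \cite{CDV} for nonlocal equations. The use of dissipation to overcome powers of a logarithm comes from \cite{Ye1}. For $\alpha=\beta=\frac12$ we propagate a small H\"older exponent, as in \cite{KN}, by means of the equation for finite differences, as in Constantin, Tarfulea and Vicol \cite{CTV}. Their pointwise lower bound for the dissipation is not available when jumps occur only along the axes. We replace it by an integrated $L^p$ bound obtained from two consecutive jumps.

The proofs use only that $u=\bT\theta$, where
\begin{equation}\label{T}
\parbox{0.82\textwidth}{$\bT$ is a Fourier multiplier which maps real functions to real divergence-free vector fields, and whose symbol is homogeneous of degree zero and smooth away from the origin.}
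\end{equation}
We work in this generality throughout, and so obtain the following extension of \cite[Theorem 1.2]{Ye1}.

\begin{thm}\label{Th4}
Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} remain true when $\mathcal R^\perp$ is replaced by any operator satisfying \eqref{T}, with constants depending also on $\bT$. In particular, they hold for the incompressible porous medium equation, where $u=-\nabla p-\theta e_2$ and $\nabla\cdot u=0$, that is, $u=(-\mathcal R_1\mathcal R_2\theta,\mathcal R_1\mathcal R_1\theta)$.
\end{thm}

Section \ref{S2} contains four lemmas that do not involve the evolution. Theorems \ref{Th2} and \ref{Th3} are proved in Section \ref{S3}, and Theorem \ref{Th1} in Section \ref{S4}. Appendix \ref{AppA} fixes the Littlewood--Paley notation, and Appendix \ref{AppB} records the local theory.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and
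$$\tau_zf(x)=f(x-z),\qquad D_yf(x)=f(x+y)-f(x),\qquad\delta_hf=D_{he_2}f .$$
Let $\Pi$ be the measure on $\R^2$ given by $\int F\,d\Pi=\sum_i\int F(he_i)K_i(h)\,dh$, and let $\Gamma(f)=\int|D_yf|^2d\Pi(y)$. For $f,g\in H^2$,
\begin{equation}\label{carre}
2f\cL f=\cL(f^2)+\Gamma(f),\qquad\int g\,\cL f\,dx=\frac12\iint D_yf\,D_yg\,d\Pi(y)\,dx .
\end{equation}
For an even integer $p\geq2$, put $\Psi_p(a,b)=p(a-b)(a^{p-1}-b^{p-1})\ge0$ and
\begin{equation}\label{Dp}
\cD_p(f)=p\int f^{p-1}\cL f\,dx=\frac12\iint\Psi_p\big(f(x),f(x+y)\big)\,d\Pi(y)\,dx .
\end{equation}

Let $P_r(z)=\frac1{2\pi}r(r^2+|z|^2)^{-3/2}$ be the Poisson kernel, with $P_0$ the Dirac mass. It is an even probability density, and
\begin{equation}\label{Pois}
P_r*P_{r'}=P_{r+r'},\qquad|z||\nabla P_r|\le3P_r,\qquad P_r\le\frac r{r'}P_{r'}\quad(r\ge r'>0).
\end{equation}
A change of variables gives, for $F,G\ge0$ and $\ell,\ell'\in[0,1]$,
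\begin{equation}\label{shift}
\int P_r(z)\int\tau_{\ell z}F\;\tau_{\ell'z}G\,dx\,dz=\int\big(P_{|\ell-\ell'|r}*F\big)\,G\,dx .
\end{equation}

For a kernel $\varphi$ and a divergence-free field $v$, define
\begin{equation}\label{comm}
\cC_\varphi(v,g)=v\cdot\nabla(\varphi*g)-\varphi*(v\cdot\nabla g)=\int\varphi(z)\,(v-\tau_zv)\cdot\nabla\tau_zg\,dz .
\end{equation}
The first lemma shows that this commutator can be written with vertical derivatives only.

\begin{lemma}\label{L1}
Let $v,g\in H^s$, $s>2$, with $\nabla\cdot v=0$. Let $\varphi$ be smooth with $|\varphi|+|z||\nabla\varphi|\le LP_r$. Then, for $F\in L^2$,
\begin{align*}
\Big|\int F\,\cC_\varphi(v,g)\,dx\Big|\le CL\sum_{i=1}^2\sup_{0\le\ell\le1}\int P_r(z)\bigg(&\Big|\int F\,(\partial_2\tau_{\ell z}v_i)\,\tau_zg\,dx\Big|\\
&+\Big|\int F\,(\tau_{\ell z}v_i)\,\partial_2\tau_zg\,dx\Big|\bigg)dz .
\end{align*}
\end{lemma}

\begin{proof}
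In the term of \eqref{comm} containing $\partial_1\tau_zg=-\partial_{z_1}\tau_zg$, integrate by parts in $z_1$. Since $\partial_1v_1=-\partial_2v_2$, we have
$$v_1-\tau_zv_1=\int_0^1z\cdot\nabla\tau_{\ell z}v_1\,d\ell=\int_0^1\partial_2\tau_{\ell z}(z_2v_1-z_1v_2)\,d\ell .$$
It follows that
\begin{align*}
\cC_\varphi(v,g)={}&\int\varphi(z)\big[(v_2-\tau_zv_2)\,\partial_2\tau_zg-(\partial_2\tau_zv_2)\,\tau_zg\big]dz\\
&+\int_0^1\!\!\int\partial_1\varphi(z)\,\big[\partial_2\tau_{\ell z}(z_2v_1-z_1v_2)\big]\,\tau_zg\,dz\,d\ell .
\end{align*}
Multiply by $F$ and apply Fubini's theorem.
\end{proof}

The next lemma shares one vertical derivative between two increments.

\begin{lemma}\label{L2}
Let $a,b$ be Lipschitz functions with $|a|,|b|\le L$, let $f,g\in H^1$, and let $\rho>0$. Then
\begin{align*}
&\Big|\int(\partial_2a)\,bfg\,dx\Big|+\Big|\int abf\,\partial_2g\,dx\Big|\le\frac{C_L}\rho\big(\|f\|_2^2+\|g\|_2^2\big)\\
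&\qquad+C_L\int_{|h|\le\rho}\int\Big[\big(|\delta_ha|^2+|\delta_hb|^2\big)(f^2+g^2)+|\delta_hf|^2+|\delta_hg|^2\Big]\frac{dx\,dh}{h^2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $(w,G)$ be either $(a,bfg)$ or $(g,abf)$, and set $I(h)=\int w(x+he_2)G(x)\,dx$. Then $I\in C^1(\R)$, $|I|\le L^2\|f\|_2\|g\|_2$, and the quantity to be estimated is $I'(0)$. Also
$$\int\delta_hw\,\delta_{-h}G\,dx=I(2h)-2I(h)+I(0).$$
With $O(h)=I(h)-I(-h)$ we have
$$\int_\epsilon^\rho\frac{O(2h)-2O(h)}{h^2}\,dh=2\int_\rho^{2\rho}\frac{O(h)}{h^2}\,dh-2\int_\epsilon^{2\epsilon}\frac{O(h)}{h^2}\,dh,$$
and the last integral tends to $(2\ln2)I'(0)$ as $\epsilon\to0$. Hence
$$(4\ln2)\,|I'(0)|\le\int_{|h|\le\rho}\int|\delta_hw|\,|\delta_{-h}G|\,\frac{dx\,dh}{h^2}+\frac2\rho\sup|I| .$$
The product rule for differences gives
\begin{align*}
|\delta_{-h}(bfg)|&\le|\delta_{-h}b||f||g|+L\big(|f||\delta_{-h}g|+|g||\delta_{-h}f|+|\delta_{-h}f||\delta_{-h}g|\big),\\
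|\delta_{-h}(abf)|&\le L\big(|\delta_{-h}a|+|\delta_{-h}b|\big)|f|+L^2|\delta_{-h}f| .
\end{align*}
In the term $|\delta_ha||\delta_{-h}f||\delta_{-h}g|$ we use $|\delta_ha|\le2L$. Young's inequality and the symmetry $h\mapsto-h$ finish the proof.
\end{proof}

The last two lemmas are used only in the critical case. Fix an even smooth probability density $\zeta$ supported in $[-1,1]$, and put $\zeta_R(z)=R^{-2}\zeta(z_1/R)\zeta(z_2/R)$.

\begin{lemma}\label{L3}
Let $\cL=\mu\Lambda_{x_1}+\nu\Lambda_{x_2}$ with $\mu,\nu>0$. For every $\eta>0$ there is $p_0$ such that, for all even $p\ge p_0$, all $R>0$ and all $v\in H^2$,
$$\|v\|_p^p\le4^p\|\zeta_R*v\|_p^p+\eta R\,\cD_p(v).$$
\end{lemma}

\begin{proof}
We first show that, for all sufficiently large even $p$ and all real $a,b,c$,
\begin{equation}\label{three}
|a|^{p-1}|a-c|\le\tfrac14(a^p+c^p)+\eta\big(\Psi_p(a,b)+\Psi_p(b,c)\big).
\end{equation}
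The case $a=0$ is trivial, so by homogeneity we may take $a=1$. If $|c-1|\le\frac14$, or if $|c|\ge2$ and $p\ge4$, the first term on the right suffices. In the remaining case $|c-1|>\frac14$ and the left side is at most $3$.

Let $L=\max\{2,6/\eta\}$ and $p\ge8L$. If $|b-1|\ge L/p$, then $b^{p-1}\le e^{-1}$ or $b^{p-1}\ge2$. Hence $\Psi_p(1,b)\ge L/2\ge3/\eta$. If $|b-1|<L/p$, then $|b-c|\ge\frac18$ and $e^{-2L}\le b^{p-1}\le e^L$. On the other hand, $c^{p-1}\le(3/4)^{p-1}$ or $c^{p-1}\ge(5/4)^{p-1}$. For large $p$ this gives $\Psi_p(b,c)\ge\frac p{16}e^{-2L}\ge3/\eta$, and \eqref{three} follows.

Apply \eqref{three} with $a=v(x)$, $b=v(x+z_1e_1)$, $c=v(x+z)$, and integrate against $\zeta_R(z)\,dz\,dx$. Since $R^{-1}\zeta(h/R)\le CRh^{-2}\le CRK_i(h)$, formula \eqref{Dp} yields
$$\|v\|_p^p-\int v^{p-1}(\zeta_R*v)\,dx\le\frac12\|v\|_p^p+C\eta R\,\cD_p(v),$$
with $C$ independent of $p$. Finally, $|v|^{p-1}|\zeta_R*v|\le\frac14v^p+4^{p-1}(\zeta_R*v)^p$. Renaming $\eta$ gives the lemma.
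\end{proof}

\begin{lemma}\label{L4}
For $u\in{\rm BMO}$, $V\in H^{1/2}$ and $y\ne0$,
$$\int|D_yu|\,V^2dx\le C\|u\|_{\rm BMO}\big(|y|^{1/2}\|V\|_2\|\Lambda^{1/2}V\|_2+\|V\|_2^2\big).$$
\end{lemma}

\begin{proof}
Tile the plane by squares $Q$ of side $|y|$. Both $Q$ and $Q+y$ lie in the concentric square of side $3|y|$, so the John--Nirenberg inequality \cite{St} gives $\|D_yu\|_{L^4(Q)}\le C|y|^{1/2}\|u\|_{\rm BMO}$. The rescaled embedding $H^{1/2}(Q)\subset L^4(Q)$ \cite{DPV} reads
$$\|V\|_{L^4(Q)}^2\le C\iint_{Q\times Q}\frac{|V(x)-V(x')|^2}{|x-x'|^3}\,dx\,dx'+\frac C{|y|}\|V\|_{L^2(Q)}^2 .$$
Bound the integral over $Q$ by $\|D_yu\|_{L^4(Q)}\|V\|_{L^2(Q)}\|V\|_{L^4(Q)}$, and sum over $Q$ using the Cauchy--Schwarz inequality.
\end{proof}

\section{The proofs of Theorems \ref{Th2} and \ref{Th3}}\label{S3}

By Proposition \ref{PB}, a solution continues as long as its $H^s$ norm stays bounded. In this section $s>2$, and $\theta\in X_T^s$ solves \eqref{gen} with $u=\bT\theta$. We fix
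$$M\ge\|\theta_0\|_2+\|\theta_0\|_\infty .$$
We begin with the maximum principle.

\begin{Pros}\label{P0}
For $0\le t\le T$ we have $\|\theta(t)\|_2+\|\theta(t)\|_\infty\le M$.
\end{Pros}

\begin{proof}
For even $p$, $\frac d{dt}\|\theta\|_p^p=-\cD_p(\theta)\le0$. Take $p=2$, and then let $p\to\infty$.
\end{proof}

The main estimate is the following. It makes no assumption on $K_1$, which may vanish.

\begin{Pros}\label{P1}
There are constants $A_0,C_0\ge1$, depending only on $s$, $\bT$ and $M$, with the following property. Let $J\ge1$ be an integer and let $\rho\in(0,1]$. Suppose that
\begin{equation}\label{hyp}
h^2K_2(h)\ge A_0J^2\quad(0<|h|\le\rho),\qquad\quad\|\theta(t)\|_{H^s}\le2^{(s-2)J}\quad(0\le t\le T).
\end{equation}
Then there is an absolutely continuous function $E$ on $[0,T]$ such that
\begin{equation}\label{key}
\|\theta\|_{H^s}^2\le E\le C_0\|\theta\|_{H^s}^2,\qquad E'+\|\cL^{1/2}\theta\|_{H^s}^2\le C_0\frac J\rho\|\theta\|_{H^s}^2 .
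\end{equation}
\end{Pros}

\begin{proof}
In this proof $C$ depends only on $s$, $\bT$ and $M$. In particular, it is independent of $J$ and $\rho$. We use the notation of Appendix \ref{AppA}.

\smallskip
{\it Step 1: the weight.} Define
$$\Phi=\frac1J\sum_{j=1}^JP_{2^{-j}},\qquad W=\Phi*\theta^2,\qquad\omega=1+9M^2+W,\qquad G_h=\Phi*|\delta_h\theta|^2 .$$
Since $\Phi$ is a probability density, $0\le W\le M^2$. By \eqref{carre},
$$(\partial_t+u\cdot\nabla+\cL)W=-\Phi*\Gamma(\theta)+\cC_\Phi(u,\theta^2).$$
Let $f=\theta_q=\Delta_q\theta$. It satisfies $(\partial_t+u\cdot\nabla+\cL)f=F_q$ with $F_q=\cC_{\varphi_q}(u,\theta)$, and hence
$$(\partial_t+u\cdot\nabla+\cL)f^2=-\Gamma(f)+2fF_q .$$
Both $W$ and $f$ are smooth in $x$ and $C^1$ in $t$. Combining their equations, we get
\begin{align*}
\frac d{dt}\int\omega f^2dx&+\int\omega\,\Gamma(f)\,dx+\int f^2\,\Phi*\Gamma(\theta)\,dx\\
&=-2\int f^2\cL W\,dx+\int f^2\cC_\Phi(u,\theta^2)\,dx+2\int\omega fF_q\,dx .
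\end{align*}
We have $|D_yW|\le M^2$ and, by Jensen's inequality, $|D_yW|\le2M(\Phi*|D_y\theta|^2)^{1/2}$. Therefore
\begin{align*}
2\Big|\int f^2\cL W\,dx\Big|&\le\iint|D_yW|\,|D_yf|\,\big(2|f|+|D_yf|\big)\,d\Pi(y)\,dx\\
&\le\frac12\int f^2\,\Phi*\Gamma(\theta)\,dx+9M^2\int\Gamma(f)\,dx .
\end{align*}
With the notation
$$\cB(f)=\int\Gamma(f)\,dx+\frac12\int f^2\,\Phi*\Gamma(\theta)\,dx,$$
we conclude that
\begin{equation}\label{wq}
\frac d{dt}\int\omega\theta_q^2\,dx+\cB(\theta_q)\le\int\theta_q^2\,\cC_\Phi(u,\theta^2)\,dx+2\int\omega\theta_qF_q\,dx .
\end{equation}

\smallskip
{\it Step 2: increments of the bounded factors.} We claim that each of the Lipschitz functions
\begin{equation}\label{list}
a=u_1/J,\quad u_2/J,\quad\theta^2,\quad\omega,\quad S_j\theta\ \ (j\ge0)
\end{equation}
satisfies
\begin{equation}\label{adm}
\|a\|_\infty\le C,\qquad P_r*|\delta_ha|^2\le C(JG_h+h^2)\quad\text{for }0\le r\le3,\ h\in\R .
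\end{equation}
By Bernstein's inequality, \eqref{hyp} and Proposition \ref{P0},
\begin{equation}\label{tails}
\|(I-S_J)\theta\|_{W^{1,\infty}}+\|(I-S_J)u\|_{W^{1,\infty}}+\|\Delta_{-1}u\|_{W^{1,\infty}}\le C .
\end{equation}
Write $\theta=S_J\theta+(I-S_J)\theta$. Then \eqref{kern} and Jensen's inequality give
$$|\delta_h\theta|^2\le CP_{2^{-J}}*|\delta_h\theta|^2+Ch^2 .$$
By \eqref{Pois}, $P_r\le16J\Phi$ for $2^{-J}\le r\le8$. Convolving the last inequality with $P_r$, we obtain
\begin{equation}\label{base}
P_r*|\delta_h\theta|^2\le C(JG_h+h^2),\qquad0\le r\le4 .
\end{equation}
Next, write $u=\Delta_{-1}u+\sum_{k=0}^{J-1}\Delta_ku+(I-S_J)u$. From \eqref{kern} and \eqref{tails} we get $\|u\|_\infty\le CJ$ and
$$|\delta_hu/J|^2\le Ch^2+\frac CJ\sum_{k=0}^{J-1}P_{2^{-k}}*|\delta_h\theta|^2 .$$
The other functions in \eqref{list} are bounded by $C$, and
$$|\delta_h(\theta^2)|^2\le C|\delta_h\theta|^2,\qquad|\delta_h\omega|^2\le C\Phi*|\delta_h\theta|^2,\qquad|\delta_hS_j\theta|^2\le CP_{2^{-j}}*|\delta_h\theta|^2 .$$
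In every case \eqref{adm} now follows from \eqref{base} and the semigroup property of $P_r$.

\smallskip
{\it Step 3: the commutators.} Introduce the quadratic form
$$\cQ(f)=\int_{|h|\le\rho}\int\big(JG_hf^2+|\delta_hf|^2\big)\frac{dx\,dh}{h^2}+\frac1\rho\|f\|_2^2 .$$
Let $\tilde f$ be either $f$ or a component of $\bT_kf$, $k\ge0$. By \eqref{kern}, $\tilde f^2\le CP_{r'}*f^2$ for some $r'\in[0,1]$. Also $\|\tilde f\|_2\le C\|f\|_2$ and $\|\delta_h\tilde f\|_2\le C\|\delta_hf\|_2$. For $a$ in \eqref{list}, $0<r\le2$ and $\ell,\ell'\in[0,1]$, formulas \eqref{shift} and \eqref{adm} give
\begin{equation}\label{avg}
\begin{aligned}
&\int P_r(z)\int_{|h|\le\rho}\int|\delta_h\tau_{\ell z}a|^2\,|\tau_{\ell'z}\tilde f|^2\,\frac{dx\,dh}{h^2}\,dz\\
&\qquad\le C\int_{|h|\le\rho}\int\big(P_{|\ell-\ell'|r+r'}*|\delta_ha|^2\big)f^2\,\frac{dx\,dh}{h^2}\le C\cQ(f).
\end{aligned}
\end{equation}
We claim that for $f,g\in H^s$, $q\ge-1$ and $j,k\ge0$,
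\begin{align}
\Big|\int f^2\,\cC_\Phi(u,\theta^2)\,dx\Big|&\le CJ\,\cQ(f),\label{c1}\\
\Big|\int\omega f\,\cC_{\varphi_q}(u,g)\,dx\Big|&\le CJ\,\cQ(f)^{1/2}\cQ(g)^{1/2},\label{c2}\\
\Big|\int\omega f\,\cC_{\varphi_q}(\bT_kg,S_j\theta)\,dx\Big|&\le C\,\cQ(f)^{1/2}\cQ(g)^{1/2}.\label{c3}
\end{align}
Since $\Phi$ is an average of Poisson kernels, it is enough to prove \eqref{c1} with $\Phi$ replaced by $P_r$ in the commutator, $0<r\le1$. By \eqref{Pois} and \eqref{kern}, Lemma \ref{L1} then applies in all three cases with some $r\le2$. It reduces each left side to averages of integrals of four factors, exactly one of which carries $\partial_2$. The factors are as follows, with an additional coefficient $J$ in the first two rows.
$$\begin{array}{c|c|c}
&\text{bounded factors}&L^2\text{ factors}\\ \hline
\eqref{c1}&\tau_{\ell z}u_i/J,\ \ \tau_z(\theta^2)&f,\ \ f\\
\eqref{c2}&\tau_{\ell z}u_i/J,\ \ \omega&f,\ \ \tau_zg\\
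\eqref{c3}&\tau_zS_j\theta,\ \ \omega&f,\ \ \tau_{\ell z}(\bT_kg)_i
\end{array}$$
Apply Lemma \ref{L2} to each integral, integrate against $P_r(z)\,dz$, and use \eqref{avg}. This proves \eqref{c1}. It also proves \eqref{c2} and \eqref{c3} with $\cQ(f)+\cQ(g)$ in place of the product. Replacing $(f,g)$ by $(\lambda f,\lambda^{-1}g)$ and optimizing in $\lambda$ gives the stated form.

\smallskip
{\it Step 4: summation.} Let $E=\sum_q2^{2qs}\int\omega\theta_q^2\,dx$. The first part of \eqref{key} holds because $1\le\omega\le1+10M^2$. By the decomposition \eqref{dec} and the bounds \eqref{c2} and \eqref{c3},
$$\Big|\int\omega\theta_qF_q\,dx\Big|\le CJ\,\cQ(\theta_q)^{1/2}\sum_{k\ge q-2}\cQ(\theta_k)^{1/2}.$$
Since $\sum_{n\ge-2}2^{-ns}<\infty$, Young's inequality for sequences and \eqref{c1} show that the right sides of \eqref{wq}, multiplied by $2^{2qs}$ and summed, are bounded by $CJ\sum_q2^{2qs}\cQ(\theta_q)$. On the other hand, \eqref{hyp} gives
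$$\cB(f)\ge\frac{A_0J^2}2\int_{|h|\le\rho}\int\big(G_hf^2+|\delta_hf|^2\big)\frac{dx\,dh}{h^2},$$
and therefore
$$J\cQ(f)\le\frac2{A_0}\cB(f)+\frac J\rho\|f\|_2^2 .$$
The sum $\sum_q2^{2qs}\cB(\theta_q)$ is integrable in time, because $\theta\in X_T^s$ and $\|\Phi*\Gamma(\theta)\|_\infty\le2\|\Phi\|_\infty\|\cL^{1/2}\theta\|_2^2$. Hence $E$ is absolutely continuous and may be differentiated term by term. Choosing $A_0$ large, we find
$$E'+\frac12\sum_q2^{2qs}\cB(\theta_q)\le C\frac J\rho\|\theta\|_{H^s}^2 .$$
As $\cB(f)\ge2\|\cL^{1/2}f\|_2^2$, this proves \eqref{key}.
\end{proof}

The horizontal dissipation enters only now.

\begin{proof}[Proof of Theorem \ref{Th2}]
Put $A=\max\{A_0,2C_0\}$ and $\epsilon=\frac{s-2}{2s}$. We first check that there is $J_0$ such that, for each $J\ge J_0$, some $\rho\in(0,1]$ satisfies
\begin{equation}\label{H}
h^2K_2(h)\ge AJ^2\quad(0<|h|\le\rho),\qquad\quad m(\xi)\ge\frac{AJ}\rho\quad(|\xi|\ge2^{\epsilon J}).
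\end{equation}
Under either hypothesis $K_2(h)\ge h^{-2}$ near $0$, so $m_2(r)\ge c|r|$ for large $|r|$. Note also that $|\xi|\ge2^{\epsilon J}$ forces $|\xi_i|\ge2^{\epsilon J-1}$ for some $i$.

In case (i) we have $K_2(h)\ge c_0|h|^{-1-2\beta}$ near $0$. Take
\begin{equation}\label{rho}
\rho=\Big(\frac{c_0}{AJ^2}\Big)^{\frac1{2\beta-1}},\qquad\text{so that}\qquad\frac J\rho=CJ^\kappa .
\end{equation}
The first inequality in \eqref{H} holds for large $J$. So does the second, since $J^{-\kappa}\inf_{|\xi|\ge2^{\epsilon J}}m(\xi)\to\infty$.

In case (ii) take $\rho=2^{-\alpha\epsilon J}$. Then $J^{-2}\inf_{0<|h|\le\rho}h^2K_2(h)\to\infty$. Moreover, $m(\xi)\ge c\,2^{2\alpha\epsilon J}\ge AJ/\rho$ for $|\xi|\ge2^{\epsilon J}$ and large $J$. This proves \eqref{H}.

Let $J\ge J_0$ and $N=2^{(s-2)J}$. Splitting the frequencies at $|\xi|=2^{\epsilon J}$, and using $2^{2s\epsilon J}=N$, we get
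$$\frac{AJ}\rho\|\theta\|_{H^s}^2\le\|\cL^{1/2}\theta\|_{H^s}^2+C\frac J\rho N\|\theta\|_2^2 .$$
As long as $\|\theta\|_{H^s}\le N$, Proposition \ref{P1} therefore gives
$$E'+\frac J\rho E\le C_1\frac J\rho N,$$
with $C_1$ independent of $J$. Consequently
$$\|\theta(t)\|_{H^s}^2\le E(t)\le\max\big\{C_0\|\theta_0\|_{H^s}^2,\ C_1N\big\}.$$
Let $J$ be the least integer $J\ge J_0$ for which the right side is at most $N^2/4$. Then $\|\theta_0\|_{H^s}\le N/2$, and the bound $\|\theta\|_{H^s}\le N$ on any interval $[0,T]$ improves to $\|\theta\|_{H^s}\le N/2$. By continuity, the latter bound holds on the whole maximal interval of existence, so the solution is global. The minimality of $J$ gives $N\le C(1+\|\theta_0\|_{H^s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Choose $\rho$ as in \eqref{rho}, with $J\ge J_0$ and $J_0$ so large that $\rho\le1$. Fix $t_0<T^*$, and let $J\ge J_0$ be the least integer with $C_0\|\theta(t_0)\|_{H^s}^2\le N=2^{(s-2)J}$. Then $J\le C\ln(e+\|\theta(t_0)\|_{H^s})$. Since $T^*<\infty$, the norm $\|\theta\|_{H^s}$ first reaches the value $N$ at some time $t_1\in(t_0,T^*)$. On $[t_0,t_1]$, Proposition \ref{P1} gives $E'\le CJ^\kappa E$. Hence
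$$N^2\le N\exp\big(CJ^\kappa(T^*-t_0)\big),$$
that is, $J^{\kappa-1}\ge c(T^*-t_0)^{-1}$. It remains to note that $1/(\kappa-1)=\beta-\frac12$.
\end{proof}

\section{The proof of Theorem \ref{Th1}}\label{S4}

We first prove a H\"older bound in the critical case. The constant $M$ has the same meaning as before.

\begin{Pros}\label{P2}
Let $\cL=\mu\Lambda_{x_1}+\nu\Lambda_{x_2}$ with $\mu,\nu>0$, and let $\theta\in X_T^s$, $s>2$, be a solution. There is an even integer $p\ge6$, depending only on $\mu$, $\nu$, $\bT$ and $M$, such that
$$Y(t)=\int_{\R^2}\|D_y\theta(t)\|_p^p\,\frac{dy}{|y|^5}$$
is nonincreasing. Consequently, $\theta$ and $u$ are bounded in $C^{1/p}(\R^2)$ by a constant independent of $T$.
\end{Pros}

\begin{proof}
Besides $Y$, we use
$$Z=\int\|D_y\theta\|_p^p\,\frac{dy}{|y|^6},\qquad B=\int\cD_p(D_y\theta)\,\frac{dy}{|y|^5}.$$
We have $\|D_y\theta\|_2+\|D_y\theta\|_\infty\le C\|\theta\|_{H^s}\min\{|y|,1\}$, and likewise for $u$. For $p\ge6$ this shows that $Y$, $Z$ and $B$ are finite, and it justifies the integration by parts below. The constants $C$, $C_1$ and $C_2$ in the following estimates do not depend on $p$.

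The function $v(x,y,t)=D_y\theta(x,t)$ satisfies
$$\partial_tv+u\cdot\nabla_xv+D_yu\cdot\nabla_yv+\cL_xv=0 .$$
The field $D_yu$ is divergence free in $y$. Multiplying by $pv^{p-1}|y|^{-5}$ and integrating in $x$ and $y$, we obtain
$$Y'+B\le5\iint|D_yu|\,v^p\,\frac{dx\,dy}{|y|^6}.$$
Put $V=|v|^{p/2}$. The Cauchy--Schwarz inequality gives
$$\big(|a|^{p/2}-|b|^{p/2}\big)^2\le\Big(\frac p2\int_b^a|r|^{\frac p2-1}dr\Big)^2\le\frac p{4(p-1)}\Psi_p(a,b)\le\frac12\Psi_p(a,b),$$
so that $\cD_p(v)\ge2\min\{\mu,\nu\}\|\Lambda^{1/2}V\|_2^2$. Also $\|u\|_{\rm BMO}\le CM$, by the $L^\infty$--BMO bound for singular integrals \cite{St}. Lemma \ref{L4} and Young's inequality now yield
\begin{equation}\label{Y}
Y'+\tfrac12B\le C_1Z .
\end{equation}

We next bound $Z$ by a small multiple of $B$. Let $N\ge1$ and $R=N|y|$. Then
$$\zeta_R*D_y\theta(x)=\int\big(\zeta_R(z-y)-\zeta_R(z)\big)D_z\theta(x)\,dz .$$
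The kernel is bounded by $C|y|R^{-3}$ and supported in $|z|\le3R$. By the inequalities of Minkowski and Jensen, there is $C_2\ge1$, depending only on $\zeta$, such that
$$\|\zeta_R*D_y\theta\|_p^p\le\Big(\frac{C_2}N\Big)^p\frac1{9\pi R^2}\int_{|z|\le3R}\|D_z\theta\|_p^p\,dz .$$
Fix $N=8C_2$. Apply Lemma \ref{L3} to $D_y\theta$ with this $R$, multiply by $|y|^{-6}$ and integrate in $y$. Since
$$\frac1{9\pi N^2}\int_{|y|\ge|z|/(3N)}\frac{dy}{|y|^8}=\frac{27N^4}{|z|^6},$$
we obtain
$$Z\le27N^42^{-p}Z+\eta NB\qquad\text{for all even }p\ge \max\{6,p_0(\eta)\}.$$
Choose $\eta=1/(4NC_1)$, and then $p$ so large that also $27N^42^{-p}\le\frac12$. Then $C_1Z\le\frac12B$, and \eqref{Y} gives $Y'\le0$.

The quantity $Y^{1/p}$ is the seminorm of $W^{3/p,p}(\R^2)$, and this space embeds in $C^{1/p}(\R^2)$ \cite[Theorem 8.2]{DPV}. This proves the bound for $\theta$. By \eqref{kern}, $\|\Delta_ku\|_\infty=\|\bT_k\theta_k\|_\infty\le C2^{-k/p}$ for $k\ge0$, with $C$ now depending on $p$ and $\theta_0$. Together with $\|\Delta_{-1}u\|_{W^{1,\infty}}\le CM$, this proves the bound for $u$.
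\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Assume first that $s>2$. If $\beta>\frac12$, then condition (i) of Theorem \ref{Th2} holds for every $\alpha\in(0,1)$, and the conclusion follows. If $\alpha>\frac12$, we exchange $x_1$ and $x_2$, which preserves the class \eqref{T}.

Let $\alpha=\beta=\frac12$. Put $\sigma=1/p$, with $p$ from Proposition \ref{P2}, and let $s'=s+\frac{1-\sigma}2$. By that proposition and \eqref{Fq},
$$\frac d{dt}\|\theta\|_{H^s}^2+2\|\cL^{1/2}\theta\|_{H^s}^2\le C\sum_q2^{2qs'}\|\theta_q\|_2\sum_{k\ge q-2}\|\theta_k\|_2\le C\|\theta\|_{H^{s'}}^2,$$
where $C$ is independent of time. Since $m(\xi)\ge\min\{\mu,\nu\}|\xi|$ and $s'<s+\frac12$, interpolation with the $L^2$ bound gives
$$\frac d{dt}\|\theta\|_{H^s}^2+\|\theta\|_{H^s}^2+\|\cL^{1/2}\theta\|_{H^s}^2\le C .$$
Thus the solution is global and uniformly bounded in $H^s$.

Finally let $s=2$, and put $\gamma=\min\{\alpha,\beta\}$. Proposition \ref{PB} gives a unique solution in $X_T^2\subset L^2(0,T;H^{2+\gamma})$ for some $T>0$. Pick $t_0\in(0,T)$ with $\theta(t_0)\in H^{2+\gamma}$. By what we have just proved, the solution starting from $\theta(t_0)$ is global and uniformly bounded in $H^{2+\gamma}$. By uniqueness, it extends $\theta$.
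\end{proof}

All the arguments above were carried out under \eqref{T}, so Theorem \ref{Th4} is proved as well.

\appendix

\section{Littlewood--Paley decomposition}\label{AppA}

We follow \cite{BCD}. Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$. For $j\ge0$ let $S_j$ have symbol $\chi(2^{-j}\xi)$, and let $S_j=0$ for $j<0$. Put $\Delta_q=S_{q+1}-S_q$ and $f_q=\Delta_qf$, and let $\varphi_q$ be the kernel of $\Delta_q$. For $q\ge0$ the spectrum of $f_q$ lies in $\frac342^q\le|\xi|\le\frac832^q$. We use the norm
$$\|f\|_{H^s}^2=\sum_{q\ge-1}2^{2qs}\|f_q\|_2^2$$
and Bernstein's inequality $\|f_q\|_{W^{1,\infty}}\le C2^{2q}\|f_q\|_2$.

Fix a radial $\tilde\chi\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on $\frac34\le|\xi|\le\frac83$. For $k\ge0$ let $\bT_k$ be the composition of $\bT$ with the multiplier $\tilde\chi(2^{-k}\xi)$, so that $\Delta_ku=\bT_k\theta_k$. The kernels of these operators are dilates of fixed Schwartz functions. Hence, for $q\ge-1$ and $k\ge0$,
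\begin{equation}\label{kern}
|\varphi_q|+|z||\nabla\varphi_q|\le CP_{2^{-q}},\qquad|S_kf|+|\bT_kf|+|\Delta_k\bT f|\le CP_{2^{-k}}*|f| .
\end{equation}

The commutator $F_q=\cC_{\varphi_q}(u,\theta)$ decomposes as
\begin{equation}\label{dec}
F_q=\sum_{k\ge q-2}\cC_{\varphi_q}(u,\theta_k)+\sum_{|k-q|\le2}\cC_{\varphi_q}(\bT_k\theta_k,S_{q-2}\theta),
\end{equation}
where the second sum is omitted if $q<2$. Indeed, for $q\ge2$ the spectrum of $S_{q-2}\theta$ lies in $|\xi|\le\frac132^q$. Thus $\cC_{\varphi_q}(v,S_{q-2}\theta)=-\Delta_q(v\cdot\nabla S_{q-2}\theta)$ for every $v$, and this vanishes for $v=\Delta_ku$ when $|k-q|>2$.

Let $[\,\cdot\,]_\sigma$ denote the H\"older seminorm of order $\sigma\in(0,1]$. Then
\begin{equation}\label{Fq}
\|F_q\|_2\le C2^{q(1-\sigma)}\big([u]_\sigma+[\theta]_\sigma\big)\sum_{k\ge q-2}\|\theta_k\|_2 .
\end{equation}
For the first sum in \eqref{dec}, this follows from $\cC_\varphi(v,g)=\int\nabla\varphi(z)\cdot(v-\tau_zv)\,\tau_zg\,dz$. For the second, it follows from $\|\nabla S_{q-2}\theta\|_\infty\le C2^{q(1-\sigma)}[\theta]_\sigma$.

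\section{Local well-posedness}\label{AppB}

For \eqref{SQG} with $\mu,\nu>0$, the following standard result is in \cite[Appendix B]{Ye1}. We recall the argument in the generality needed here.

\begin{Pros}\label{PB}
Let $\bT$ satisfy \eqref{T}. Assume that $s>2$, or that $s=2$ and $m(\xi)\ge c|\xi|^{2\gamma}$ for $|\xi|\ge1$ and some $\gamma>0$. For $\theta_0\in H^s$, the problem \eqref{gen} with $u=\bT\theta$ has a unique solution in $X_T^s$, where $T>0$ depends on $\theta_0$ only through an upper bound for $\|\theta_0\|_{H^s}$.
\end{Pros}

\begin{proof}
Under either assumption,
\begin{equation}\label{lip}
\|\nabla u\|_\infty+\|\nabla\theta\|_\infty\le C\big(\|\theta\|_{H^s}+\|\cL^{1/2}\theta\|_{H^s}\big).
\end{equation}
Project the equation onto the frequencies $|\xi|\le n$. The resulting ordinary differential equation in $L^2$ has a global solution $\theta^n$. By \eqref{Fq} with $\sigma=1$, \eqref{lip} and Young's inequality,
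$$\frac d{dt}\|\theta^n\|_{H^s}^2+\|\cL^{1/2}\theta^n\|_{H^s}^2\le C\big(\|\theta^n\|_{H^s}^3+\|\theta^n\|_{H^s}^4\big).$$
This bounds $\theta^n$ in $X_T^s$, uniformly in $n$, for a time $T$ as stated. Since $m(\xi)\le C(1+|\xi|^2)$, it also bounds $\partial_t\theta^n$ in $L^\infty(0,T;L^2)$. A subsequence converges weakly and in $C([0,T];L^2_{\rm loc})$ to a solution $\theta$ with the same bounds.

Each $\theta_q$ is continuous in time with values in $L^2$, and
$$\sup_{0\le t\le T}\|\theta_q(t)\|_2\le\|\theta_q(0)\|_2+\int_0^T\|F_q\|_2\,dt .$$
By \eqref{Fq}, \eqref{lip} and Minkowski's inequality, $\sum_q2^{2qs}\sup_t\|\theta_q(t)\|_2^2<\infty$. Hence $\theta\in C([0,T];H^s)$. Finally, two solutions $\theta,\bar\theta\in X_T^s$ satisfy
$$\frac d{dt}\|\theta-\bar\theta\|_2^2\le C\|\nabla\bar\theta\|_\infty\|\theta-\bar\theta\|_2^2,$$
and uniqueness follows from \eqref{lip} and Gronwall's inequality.
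\end{proof}

\end{document}
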